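\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Open question}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Xs}{\mathbf{X}}
\newcommand{\sd}{\mathbf{s}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Strong laws of large numbers for\\ Ornstein-Uhlenbeck type growth-fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi proved a weak law of large numbers for inward Ornstein-Uhlenbeck type growth-fragmentations with finite birth-intensity. He asked whether it holds almost surely, and how it extends to infinite birth-intensity. In the finite case we prove almost sure convergence, with no moment of the offspring number beyond the first. In the infinite case we assume regular variation, together with a moment condition that is automatic for binary splitting. The number of fragments above a given size then grows doubly exponentially and is almost surely equivalent to its mean, uniformly over the sizes below the front of the population. Examples show that neither hypothesis can be dropped. We apply the results to the destruction of an infinite recursive tree.

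\medskip\noindent
\emph{MSC:} 60G51, 60J80, 60F15.\quad
\emph{Keywords:} growth-fragmentation, Ornstein-Uhlenbeck type process, strong law of large numbers, random recursive tree.
\end{abstract}

\section{Introduction}

A growth-fragmentation is a population of fragments that change size and split, independently of one another \cite{BertoinCF,BertoinGF}. In the \emph{Ornstein-Uhlenbeck (OU) type} model of Shi \cite{Shi}, the logarithm of each size follows a L\'evy driven OU type process with index $\theta$. A fragment of size $x$ is replaced by fragments of sizes $xs_1,xs_2,\ldots$ at rate $\nu(\dd\sd)$. The \emph{dislocation measure} $\nu$ lives on sequences $s_1\ge s_2\ge\cdots\ge0$ with $\sum_i s_i\le1$ and $s_1<1$, and satisfies
\begin{equation}\label{eq:nu}
\int(1-s_1)^2\,\nu(\dd\sd)<\infty .
\end{equation}
We write $\Xs(t)=(X_1(t),X_2(t),\ldots)$ for the sizes at time $t$ in decreasing order. Throughout, $\Xs(0)=(1,0,\ldots)$ and the process is \emph{inward}, that is $\theta>0$.

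The law of large numbers of \cite[Section~3.4]{Shi} states that the empirical measure of the sizes converges in probability to a deterministic limit. It requires the number of fragments to be a supercritical branching process whose offspring number has a moment of order $\gamma>1$. Two open questions are raised there. Is the convergence almost sure? Can the law be extended to infinite birth-intensity? The second case includes the example that motivated the model, the destruction of an infinite recursive tree \cite{BaurBertoin}.

Our first result (Theorem~\ref{thm:finite}) answers the first question and removes the moment assumption. The only condition left, a logarithmic moment of the jumps, is shown to be necessary. Among related results are the $L^2$ laws of \cite{BDMT} and the strong laws of \cite{AsmussenHering,EHK,AdamczakMilos}. The closest general theorem that we know is due to Bansaye, Berah and Cloez \cite{BBC}. It assumes an $L\log L$ condition and a rate of convergence of the mean semigroup in weighted total variation. We need neither.

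Our main result (Theorem~\ref{thm:main}) concerns the second question. The mean number of fragments above a fixed size now grows faster than any exponential. There is no Malthusian exponent, so the theorems just quoted do not apply. Suppose that fragments of relative size larger than $\ep$ are emitted at a rate which varies regularly with index $-\alpha<0$ and, to fix ideas, that splitting is binary. We prove that
\[
\frac{\#\{i:X_i(t)>x\}}{\EE\,\#\{i:X_i(t)>x\}}\longrightarrow1\qquad\text{almost surely as }t\to\infty ,
\]
uniformly over the sizes $x$ that stay below an explicit front. Above this front there is eventually no fragment. After a power transformation, the empirical measure of the fragments larger than $x$ converges to a Pareto law (Corollary~\ref{cor:pareto}). For emission rates of order $\ep^{-\alpha}$, the statistics at the front are Poissonian (Proposition~\ref{prop:front}). For the recursive tree, we find that the number of clusters with weight above $x$ is almost surely equivalent to $\Gamma(\e^t+1)x^{-\e^t}$, and the largest weight to $\e^{t-1}$.

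The limit is deterministic. This contrasts with the finite case, where a martingale limit appears, and with Galton-Watson processes of infinite mean, which have no non-degenerate linear normalization \cite{Seneta}. The reason is that the visible population descends from very many tiny fragments emitted just after time $0$. Accordingly, we first prove a strong law for small fragments at a fixed time, and then carry it to large times by a second moment estimate. Small fragments at a fixed time were studied for self-similar fragmentations by Bertoin \cite{BertoinSmall}, also under regular variation; the limit is random in that setting.

Section~\ref{sec:prelim} collects the properties of the model that we use. Sections~\ref{sec:finite} and~\ref{sec:infinite} treat finite and infinite birth-intensity. Section~\ref{sec:counter} shows that no extension to all dislocation measures is possible, and Section~\ref{sec:RRT} deals with recursive trees.

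\section{Preliminaries: OU type growth-fragmentation processes}\label{sec:prelim}

Let $\Xs$ have characteristics $(\sigma,\mathfrak c,\nu,\theta)$ in the sense of \cite[Section~3.1]{Shi}. We take its version that is c\`adl\`ag for the $\ell^\infty$-norm, and write $\F_t$ for the history up to time $t$. With the convention $0^0=0$, the \emph{cumulant} is $\kappa=\Phi+B$, where
\[
\Phi(q):=\tfrac12\sigma^2q^2+\mathfrak cq+\int\big(s_1^q-1+q(1-s_1)\big)\nu(\dd\sd),\qquad
B(q):=\int\sum_{i\ge2}s_i^q\,\nu(\dd\sd).
\]
By \eqref{eq:nu}, $|\Phi(q)|+|\kappa(q)|\le Cq^2$ for $q\ge2$. The letters $c,C$ denote positive constants that may change from line to line.

The \emph{selected fragment} $X_*$ follows the largest child at each dislocation. Its logarithm is a possibly killed OU type process, driven by a L\'evy process with Laplace exponent $\Phi$. Put
\[
Y_i(t):=\e^{\theta t}\log X_i(t),\qquad S_a(t):=\sum_i\e^{aY_i(t)},\qquad G_t(a):=\int_0^t\kappa(a\e^{\theta s})\,\dd s,
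\]
and $Y_*(t):=\e^{\theta t}\log X_*(t)$. We use the following three facts. The first two are in \cite[Section~3.1]{Shi}.

\begin{itemize}
\item[(P1)] For each $t$, the points $Y_j(t+h)$, $h\ge0$, can be written as $Y_i(t)+\e^{\theta t}Y^i_k(h)$, $i,k\ge1$. The families $Y^i$ are independent copies of $Y$, independent of $\F_t$.
\item[(P2)] If $\kappa(a)<\infty$, then $\e^{-G_t(a)}S_a(t)$ is a martingale with mean $1$. So is $\exp\big(aY_*(t)-\int_0^t\Phi(a\e^{\theta s})\dd s\big)$, for every $a>0$.
\item[(P3)] Up to its lifetime, the dislocations $(u,\sd)$ of the selected fragment are the atoms of a Poisson point process $\mathcal P$ with intensity $\dd u\,\nu(\dd\sd)$. The points at time $t$ are $Y_*(t)$ and
\[
Y_*(u-)+\e^{\theta u}\big(\log s_i+Y^{u,i}_k(t-u)\big),\qquad (u,\sd)\in\mathcal P,\ u\le t,\ i\ge2,\ k\ge1 .
\]
Given $(\mathcal P,Y_*)$, the families $Y^{u,i}$ are independent copies of $Y$.
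\end{itemize}

The process $\Xs$ is defined as an increasing limit of truncated systems with finite birth-intensity, which share the same selected fragment. Property (P3) holds for these by construction, and passes to the limit.

In a truncated system, we may also sort pairs of fragments by the time $s$ at which their ancestral lines separate. This is the usual many-to-two formula (see e.g.\ \cite{HarrisRoberts}). By monotone convergence it gives, for $q\ge2$,
\begin{equation}\label{eq:m2}
\EE\big[S_q(t)^2-S_{2q}(t)\big]=\int_0^t\e^{G_s(2q)+2(G_t(q)-G_s(q))}\int\sum_{i\ne k}(s_is_k)^{q\e^{\theta s}}\nu(\dd\sd)\,\dd s .
\end{equation}
Finally, (P2), right-continuity and Fatou's lemma show that, if $\kappa(a)<\infty$,
\begin{equation}\label{eq:Wstar}
W_a^*:=\sup_{t\ge0}\e^{-G_t(a)}S_a(t)<\infty\qquad\text{a.s.}
\end{equation}

\section{A strong law for finite birth-intensity}\label{sec:finite}

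In this section $0<\kappa(0)<\infty$. The number $N(t)$ of fragments is then a supercritical branching process with mean $\e^{\kappa(0)t}$. Let $\chi$ be the OU type process started at $0$, with index $\theta$ and Laplace exponent $\kappa-\kappa(0)$. By \cite[Section~3.2]{Shi}, the mean measure of the log-sizes at time $t$ is $\e^{\kappa(0)t}$ times the law of $\chi(t)$. By \cite[Theorems~17.5 and~17.11]{Sato}, $\chi$ has an invariant probability $\Pi_0$ if and only if
\begin{equation}\label{eq:log}
\int\sum_i\ind{0<s_i<1/2}\log|\log s_i|\;\nu(\dd\sd)<\infty,
\end{equation}
and in that case $\chi(t)$ converges in law to $\Pi_0$. Let $\pi(t):=N(t)^{-1}\sum_{i\le N(t)}\delta_{\log X_i(t)}$.

\begin{thm}\label{thm:finite}
Suppose that $0<\kappa(0)<\infty$. If \eqref{eq:log} holds, then almost surely on survival $\pi(t)$ converges weakly to $\Pi_0$. If \eqref{eq:log} fails, then almost surely on survival $\pi(t)$ converges weakly to no probability measure on $\R$.
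\end{thm}

\begin{rem}\label{rem:Lp}
Let $M_\infty$ be the limit of the martingale $M_t=\e^{-\kappa(0)t}N(t)$. Under \eqref{eq:log}, for $f$ bounded and continuous on $(0,\infty)$,
\[
\e^{-\kappa(0)t}\sum_{i\le N(t)}f(X_i(t))\longrightarrow M_\infty\int f(\e^z)\,\Pi_0(\dd z)\qquad\text{a.s.}
\]
The left side is bounded by $\|f\|_\infty M_t$, so it converges in $L^p$, $p\ge1$, whenever $M_t$ does. This contains the $L^\gamma$ theorem of \cite{Shi}. It also gives $L^1$ convergence under the $L\log L$ condition, which was left open there.
\end{rem}

For the proof, fix $h>0$ and put $r:=\e^{-\theta h}$, $N_l:=N(lh)$ and $\pi_l:=\pi(lh)$. Let $\Xs^{l,i}$, $l\ge0$, $i\ge1$, be independent copies of $(\Xs(t),t\le h)$. We build $\Xs$ on $[lh,(l+1)h]$ by matching the $N_l$ fragments with the copies $\Xs^{l,1},\ldots,\Xs^{l,N_l}$ through an independent uniform permutation. Let $\mathcal E_l$ be generated by the copies $\Xs^{k,i}$ with $k<l$, and $\mathcal E$ by all the copies. Then $N_l$ is $\mathcal E_l$-measurable. By the Seneta-Heyde theorem \cite[Section~I.10]{AthreyaNey}, $N_{l+1}/N_l\to\e^{\kappa(0)h}>1$ a.s.\ on survival.

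The next lemma is a variant of a classical truncation argument; compare \cite{AsmussenHering,Nerman}.

\begin{lem}\label{lem:trunc}
Let $\xi_0,\xi_1,\ldots$ be non-negative functionals of $(\Xs(t),t\le h)$ with $\sum_j\EE\xi_j<\infty$, and let $\xi_j^{l,i}$ be their values on $\Xs^{l,i}$. Almost surely on survival,
\[
\lim_{n\to\infty}\sum_{j=0}^n\frac1{N_{n-j}}\sum_{i\le N_{n-j}}\xi_j^{n-j,i}=\sum_j\EE\xi_j
\qquad\text{and}\qquad
\sum_l\frac1{N_l^2}\sum_{i\le N_l}(\xi_0^{l,i})^2<\infty .
\]
\end{lem}

\begin{proof}
Set $V(0):=0$ and $V(m):=\sum_j\big(m\PP(\xi_j>m)+m^{-1}\EE[\xi_j^2;\xi_j\le m]\big)$. On survival $N_l$ grows geometrically. So there is a random $C$ such that $\sum_lN_l\ind{N_l<x}\le Cx$ and $\sum_lN_l^{-1}\ind{N_l\ge x}\le C/x$ for all $x>0$. Hence $\sum_lV(N_l)<\infty$ a.s.

A series of non-negative adapted terms converges a.s.\ when the series of their conditional means does. Therefore $\xi_j^{l,i}>N_l$ for only finitely many $(l,i,j)$ with $i\le N_l$. We may thus replace $\xi_j^{l,i}$ by $\tilde\xi_j^{l,i}:=\xi_j^{l,i}\ind{\xi_j^{l,i}\le N_l}$, and the second claim follows by the same principle.

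Let $d_{l,j}:=N_l^{-1}\sum_{i\le N_l}(\tilde\xi_j^{l,i}-\EE[\tilde\xi_j^{l,i}\mid\mathcal E_l])$. By orthogonality of martingale increments, for every $m>0$,
\[
\EE\sum_n\Big(\sum_{l\le n}d_{l,n-l}\ind{V(N_0)+\cdots+V(N_l)\le m}\Big)^2\le m .
\]
So $\sum_{l\le n}d_{l,n-l}\to0$ a.s. On survival, the sum of the conditional means tends to $\sum_j\EE\xi_j$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We work on the survival event, which belongs to $\mathcal E$. Let $\hat\mu_l$ be the empirical distribution of the $N_{l+1}$ log-sizes in $\Xs^{l,1}(h),\ldots,\Xs^{l,N_l}(h)$. Define $\mathcal E$-measurable kernels by
\[
Q_lf(z):=\int f(rz+\zeta)\,\hat\mu_l(\dd\zeta),\qquad Q_{k,n}:=Q_k\cdots Q_{n-1}.
\]
Let $d(k,n)$ be the uniform distance between the distribution functions of $\pi_n$ and $\pi_kQ_{k,n}$. Scaling and convolution do not increase this distance, so
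\begin{equation}\label{eq:sub}
d(k,n)\le d(k,l)+d(l,n),\qquad k\le l\le n .
\end{equation}

\emph{Step 1: concentration given $\mathcal E$.} Let $w_{l,i}$ be the number of fragments of $\Xs^{l,i}(h)$ divided by $N_{l+1}$, and set $\tau(k,n):=\sum_{k\le l<n}\sum_{i\le N_l}w_{l,i}^2$. By Lemma~\ref{lem:trunc}, $\tau(0,\infty)<\infty$.

Let $f$ be the indicator of a half-line. Given $\mathcal E$, the sequence $\pi_l(Q_{l,n}f)$, $k\le l\le n$, is a martingale. Its term of index $l+1$ is a sum over the copies $i\le N_l$, and the $i$-th summand lies in $[0,w_{l,i}]$. Refine this martingale by revealing the fragments matched with the copies one at a time, in decreasing order of $w_{l,i}$. Exchanging the fragment of copy $i$ with that of a later copy changes the sum by at most $2w_{l,i}$. This bounds the corresponding increment, and Azuma's inequality gives
\[
\PP\big(|\pi_n(f)-\pi_k(Q_{k,n}f)|>x\mid\mathcal E,\pi_k\big)\le2\exp\big(-x^2/8\tau(k,n)\big).
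\]
For $x\le1$, apply this bound at level $x/2$ to the open and closed half-lines that end at the quantiles of $\pi_kQ_{k,n}$ of orders $x/2,x,3x/2,\ldots$ We get $\PP(d(k,n)>x\mid\mathcal E)\le Cx^{-1}\exp(-x^2/32\tau(k,n))$. Hence
\begin{equation}\label{eq:d5}
\EE[d(k,n)^5\mid\mathcal E]\le C_0\,\tau(k,n)^2
\end{equation}
for an absolute constant $C_0$.

We now use the bisection method for maximal inequalities (see \cite[Section~10]{Billingsley}). Let $d^*(k,n):=\max_{k\le j\le n}d(k,j)$. For $n>k$, choose $m\in[k,n-1]$ such that $\tau(k,m)$ and $\tau(m+1,n)$ are both at most $\tau(k,n)/2$. By \eqref{eq:sub},
\[
d^*(k,n)\le d(k,m+1)+\max\big(d^*(k,m),d^*(m+1,n)\big).
\]
Take $C_1$ with $C_0^{1/5}+(C_1/2)^{1/5}\le C_1^{1/5}$. Minkowski's inequality and induction on $n-k$ give $\EE[d^*(k,n)^5\mid\mathcal E]\le C_1\tau(k,n)^2$. Consequently
\begin{equation}\label{eq:dinf}
\inf_k\sup_{n\ge k}d(k,n)=0\qquad\text{a.s.}
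\end{equation}

\emph{Step 2: lattice times.} Let $\mu$ be the law of $\chi(h)$. Apply Lemma~\ref{lem:trunc} to the number of log-sizes below a rational level. This shows that $\hat\mu_l\to\mu$ weakly, a.s.

Assume \eqref{eq:log}. Then $\mu$ has a logarithmic moment \cite[Theorem~25.3]{Sato}, so $\sum_j\mu(|\zeta|>r^{-j/2})<\infty$. By Lemma~\ref{lem:trunc} again,
\begin{equation}\label{eq:tail}
\lim_{m\to\infty}\limsup_{n\to\infty}\sum_{j=m}^{n-1}\hat\mu_{n-1-j}(|\zeta|>r^{-j/2})=0\qquad\text{a.s.}
\end{equation}
Now $\pi_kQ_{k,n}$ is the law of $r^{n-k}Z+\sum_{j<n-k}r^j\zeta_{n-1-j}$, for independent $Z\sim\pi_k$ and $\zeta_l\sim\hat\mu_l$. By \eqref{eq:tail}, the sum of the terms with $j\ge m$ is small in probability when $m$ is large. The sum of the other terms converges in law to $\chi(mh)$. So $\pi_kQ_{k,n}\to\Pi_0$ for every $k$, and \eqref{eq:dinf} yields $\pi_n\to\Pi_0$ a.s.

Assume instead that \eqref{eq:log} fails. By \eqref{eq:d5}, $d(l,l+1)\to0$ a.s. Any weak limit of $(\pi_l)$ is therefore invariant for the transition kernel of $\chi$ at time $h$. Averaging its evolution over $[0,h]$ gives an invariant probability for $\chi$, which is impossible.

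\emph{Step 3: continuous time.} Assume \eqref{eq:log}. We argue as in \cite{AsmussenHering}. Fix $z_1<z_2$ and $\eta>0$, and take $h$ so small that $(1-r)(|z_1|+|z_2|)<\eta$. Call a copy \emph{quiet} if throughout $[0,h]$ it has a single fragment, with log-size in $[-\eta,\eta]$. This has probability $p_h$, and $p_h\to1$ as $h\to0$.

Consider the fragments at time $lh$ that have log-size in $O:=(z_1+2\eta,z_2-2\eta)$ and receive a quiet copy. By Hoeffding's inequality and the conditional Borel-Cantelli lemma, their number is $N_l(p_h\pi_l(O)+o(1))$. They stay in $(z_1,z_2)$ until time $(l+1)h$. On the other hand, suppressing deaths shows that $\EE\sup_{t\le h}N(t)\le\e^{Ch}$. By Lemma~\ref{lem:trunc}, $N(t)\le(\e^{Ch}+o(1))N_l$ on $[lh,(l+1)h]$. Thus
\[
\liminf_{t\to\infty}\pi(t)\big((z_1,z_2)\big)\ge p_h\e^{-Ch}\,\Pi_0(O)\qquad\text{a.s.}
\]
Let $h\to0$ and then $\eta\to0$. The resulting bound, for all rational intervals, implies weak convergence.
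\end{proof}

\section{A strong law for infinite birth-intensity}\label{sec:infinite}

\subsection{Assumptions and results}

We make two assumptions. The first concerns the rate at which small fragments are emitted:
\begin{equation}\label{H1}
\bar\nu(\ep):=\int\#\{i\ge2:s_i>\ep\}\,\nu(\dd\sd)\quad\text{varies regularly at $0$ with index $-\alpha<0$.}\tag{H1}
\end{equation}
Then $\alpha\le2$ by \eqref{eq:nu}. The cumulant is finite on $(\alpha,\infty)$ and infinite on $[0,\alpha)$; in particular $\kappa(0)=\infty$. The second assumption prevents a few dislocations from producing most of the small fragments:
\begin{equation}\label{H2}
\int\Big(\sum_{i\ge2}s_i^\beta\Big)^\gamma\nu(\dd\sd)<\infty\quad\text{for some $\beta\in(0,\alpha)$ and $\gamma\in(1,2]$.}\tag{H2}
\end{equation}
If the number of fragments in a dislocation is bounded, then \eqref{H2} follows from \eqref{H1}: take $\gamma=2$ and $\beta\in(\alpha/2,\alpha)$.

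Let $N(t,x):=\#\{i:X_i(t)>x\}$ and $n(t,x):=\EE N(t,x)$. To locate the front, put $J(q):=q\kappa'(q)-\kappa(q)$ and
\begin{equation}\label{eq:AI}
A_t:=\int_1^t\kappa(\alpha\e^{\theta s})\,\dd s,\qquad I_t:=\int_1^tJ(\alpha\e^{\theta s})\,\dd s,\qquad
x_t(\ep):=\exp\Big(\frac{A_t-\ep I_t}{\alpha\e^{\theta t}}\Big).
\end{equation}
Lemma~\ref{lem:J} below shows that $I_t\ge\e^{ct}$ for large $t$.

\begin{thm}\label{thm:main}
Suppose that \eqref{H1} and \eqref{H2} hold, and let $\ep>0$. Then almost surely
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{0<x\le x_t(\ep)}\Big|\frac{N(t,x)}{n(t,x)}-1\Big|=0,
\end{equation}
whereas $N(t,x_t(-\ep))=0$ for all large $t$. Moreover, $\log n(t,x)\sim A_t-\alpha\e^{\theta t}\log x$ as $t\to\infty$, uniformly in $0<x\le x_t(\ep)$.
\end{thm}

Let $d:=\lim_{q\to\infty}\kappa(q)/q$. Note that $d=\infty$ as soon as $\sigma>0$ or $\int(1-s_1)\nu(\dd\sd)=\infty$.

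\begin{cor}[Law of large numbers]\label{cor:pareto}
Suppose that \eqref{H1} and \eqref{H2} hold, and let $0<x<\e^{d/\theta}$. For every bounded continuous function $f$ on $[1,\infty)$,
\[
\lim_{t\to\infty}\frac1{n(t,x)}\sum_{i:X_i(t)>x}f\Big(\big(X_i(t)/x\big)^{\e^{\theta t}}\Big)=\int_1^\infty f(z)\,\alpha z^{-\alpha-1}\dd z
\qquad\text{a.s.\ and in }L^1 .
\]
The same holds with $N(t,x)\vee1$ in place of $n(t,x)$. If $x>\e^{d/\theta}$, then a.s.\ $N(t,x)=0$ for all large $t$.
\end{cor}

When $\bar\nu$ is comparable to a power, we can say exactly where the law of large numbers stops.

\begin{prop}\label{prop:front}
Suppose in addition that $c\le\ep^\alpha\bar\nu(\ep)\le C$ for small $\ep$. Let $x(t)>0$ be deterministic, with $n(t,x(t))\to\lambda\in(0,\infty]$. If $\lambda=\infty$, then $N(t,x(t))/n(t,x(t))\to1$ in probability. If $\lambda<\infty$, then $N(t,x(t))$ converges in law to a Poisson variable with mean $\lambda$.
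\end{prop}

\begin{qu}
We prove no limit theorem for unbounded, slowly varying $\bar\nu$. Proposition~\ref{prop:counter1} shows that \eqref{eq:main} can fail there. Does $N(t,x)/n(t,x)$ converge in law when $\nu$ is binary and $\bar\nu(\ep)$ is equivalent to a power of $\log(1/\ep)$?
\end{qu}

In the proofs we assume \eqref{H1} and \eqref{H2}, and use the notation
\[
\Nc_t(y):=\#\{i:Y_i(t)>-y\},\qquad H_t(y):=\EE\Nc_t(y).
\]
Thus $N(t,x)=\Nc_t(-\e^{\theta t}\log x)$, and $\Nc_t(y)\le\e^{ay}S_a(t)$ for every $a>0$.

\subsection{Estimates on the cumulant and on second moments}

\begin{lem}\label{lem:J}
There are $q_0\ge3$ and $c,C>0$ such that, for all $q\ge q_0$ and $t\ge0$,
\begin{gather}
J(q)\ge q^c,\qquad 0\le q^2\kappa''(q)\le3J(q),\qquad J(q)\le J(2q)\le8J(q),\label{eq:J}\\
\EE\big[S_q(t)^2-S_{2q}(t)\big]\le C\min\big(t,\exp(-\e^{ct})\big)\,\e^{G_t(2q)}.\label{eq:pairs}
\end{gather}
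In particular $\EE S_q(t)^2\le C\e^{G_t(2q)}$.
\end{lem}

\begin{proof}
Since $s_i\le1/2$ for $i\ge2$, the functions $B,B',B''$ are $O(2^{-q})$. Put $v:=-q\log s_1$, with $v^k\e^{-v}:=0$ when $s_1=0$. As $q\to\infty$,
\begin{align*}
J(q)&=\tfrac12\sigma^2q^2+\int(1-\e^{-v}-v\e^{-v})\,\nu(\dd\sd)+o(1),\\
q^2\kappa''(q)&=\sigma^2q^2+\int v^2\e^{-v}\nu(\dd\sd)+o(1).
\end{align*}
If $s_2>1/q$, then $v>1$. Hence $J(q)\ge(1-2/\e)\,\nu(s_2>1/q)+o(1)$. By H\"older's inequality and \eqref{H2},
\[
\bar\nu(\ep)\le\ep^{-\beta}\int\ind{s_2>\ep}\sum_{i\ge2}s_i^\beta\,\nu(\dd\sd)\le C\ep^{-\beta}\,\nu(s_2>\ep)^{1-1/\gamma}.
\]
As $\beta<\alpha$, this gives $J(q)\ge q^c$ for large $q$. The second bound in \eqref{eq:J} follows from $v^2/2\le\e^v-1-v$. The third follows from $qJ'(q)=q^2\kappa''(q)$.

By convexity, $\kappa(2p)-2\kappa(p)\ge J(p)$. Also $\sum_{i\ne k}(s_is_k)^p\le2\sum_{i\ge2}s_i^p$ for $p\ge1$. So \eqref{eq:m2}, divided by $\e^{G_t(2q)}$, is at most
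\[
2\int_0^tB(q\e^{\theta s})\exp\Big(-\int_s^tJ(q\e^{\theta u})\dd u\Big)\dd s .
\]
This is at most $Ct$. For $t\ge1$, split the integral at $s=t-1$. Use $J(p)\ge p^c$ on the first part and $B(p)\le C2^{-p}$ on the second. After decreasing $c$, we obtain \eqref{eq:pairs}.
\end{proof}

\subsection{Small fragments at a fixed time}

Fix $T>0$; constants may depend on $T$. Let $M_t$ be the measure on $[\log2,\infty)$ given by
\[
\int f\,\dd M_t=\int_0^t\int\sum_{i\ge2,\,s_i>0}f(-\e^{\theta u}\log s_i)\,\nu(\dd\sd)\,\dd u ,
\]
and let $\mu_t:=\sum_{n\ge0}M_t^{*n}/n!$. For $a>\alpha$, (P2) gives $\EE S_a(t)=\EE[\e^{aY_*(t)}]\int\e^{-av}\mu_t(\dd v)$. By uniqueness of Laplace transforms,
\begin{equation}\label{eq:Hmu}
H_t(y)=\EE\,\mu_t\big([0,y+Y_*(t))\big).
\end{equation}
Define the non-decreasing function $F$ by $F(y):=\mu_T([0,y))$ for $y>0$, and $F(y):=\e^{\alpha y}$ for $y\le0$.

\begin{lem}\label{lem:F}
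As $y\to\infty$, we have $H_T(y)\sim\EE[\e^{\alpha Y_*(T)}]F(y)$ and $H_T(y+v)/H_T(y)\to\e^{\alpha v}$ for every $v$. For each $b\in(0,\alpha)$ there is $C$ such that
\begin{equation}\label{eq:potter}
F(y+v)\le CF(y)\max(\e^{bv},\e^{q_0v}),\qquad H_t(y)\le CF(y),\qquad y,v\in\R,\ t\le T.
\end{equation}
\end{lem}

\begin{proof}
Put $m(v):=\bar\nu(\e^{-v})$. Then $M_T([0,v))=\int_0^Tm(v\e^{-\theta u})\dd u$, so $M_T$ has density $k(v)/v$, where
\[
k(v):=\theta^{-1}\big(m(v)-m(v\e^{-\theta T})\big)\sim m(v)/\theta .
\]
Let $\bar k(y):=\int_0^{y\vee0}k(v)\dd v$ and fix $h>0$. By \eqref{H1}, $\bar k(y+h)/\bar k(y)\to\e^{\alpha h}$. So for every $\delta>0$,
\[
|\bar k(y+h)-\e^{\alpha h}\bar k(y)|\le\delta\bar k(y)+C_\delta\ind{y+h>0},\qquad y\in\R .
\]
Summing over $n$ in the definition of $\mu_T$ gives $v\,\mu_T(\dd v)=(k(v)\dd v)*\mu_T$. This identity is familiar from the theory of self-decomposable laws \cite{Sato}. It shows that $\Psi(y):=\int_{[0,y)}v\,\mu_T(\dd v)$ equals $\int\bar k(y-v)\mu_T(\dd v)$. Hence
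\[
|\Psi(y+h)-\e^{\alpha h}\Psi(y)|\le\delta\Psi(y)+C_\delta F(y+h).
\]
Since $\mu_T$ has infinite mass, $F=o(\Psi)$. Thus $\Psi(y+h)/\Psi(y)\to\e^{\alpha h}$, and $\log\Psi(y)\sim\alpha y$. Now
\[
\frac{\Psi(y)}y\le F(y)\le F((1-\delta)y)+\frac{\Psi(y)}{(1-\delta)y},
\]
and $F((1-\delta)y)=o(\Psi(y)/y)$. So $F(y)\sim\Psi(y)/y$, and $F(y+h)/F(y)\to\e^{\alpha h}$.

The first bound in \eqref{eq:potter} follows from Potter's bounds \cite[Theorem~1.5.6]{BGT}, since $b<\alpha<q_0$. The remaining claims follow from \eqref{eq:Hmu}, from $\mu_t\le\mu_T$, and from dominated convergence.
\end{proof}

\begin{prop}\label{prop:small}
Almost surely, $\Nc_T(y)/H_T(y)\to1$ as $y\to\infty$.
\end{prop}

\begin{proof}
Write $\overline Y_\delta$ and $\underline Y_\delta$ for the supremum and infimum of $Y_*$ on $[0,\delta]$. Both tend to $0$ with $\delta$. By (P2) and Doob's inequality, $\overline Y_T$ has all exponential moments. For $t\le T$, set
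\[
\phi(u,\sd,y):=\sum_{i\ge2}H_{t-u}(\e^{-\theta u}y+\log s_i),\qquad R_t(y):=\int_0^t\!\int\phi(u,\sd,y)\,\nu(\dd\sd)\dd u,
\]
and $y_u:=\e^{-\theta u}(y+Y_*(u-))$. By (P3), $\Nc_t(y)=\ind{Y_*(t)>-y}+\Sigma_1+\Sigma_2+\Sigma_3$, where
\begin{align*}
\Sigma_1&:=\int_0^t\!\int\phi\big(u,\sd,y+Y_*(u-)\big)\,\nu(\dd\sd)\dd u,\\
\Sigma_2&:=\sum_{(u,\sd)\in\mathcal P,\,u\le t}\phi\big(u,\sd,y+Y_*(u-)\big)-\Sigma_1,\\
\Sigma_3&:=\sum_{(u,\sd)\in\mathcal P,\,u\le t}\ \sum_{i\ge2}\big(\Nc^{u,i}_{t-u}-H_{t-u}\big)(y_u+\log s_i).
\end{align*}
The last two terms are centered. Choose $m$ with $\PP(\underline Y_T\ge-m)>0$. Then $H_t(y)\ge\EE\Sigma_1\ge cR_t(y-m)$, so by \eqref{eq:potter}
\begin{equation}\label{eq:R}
R_t(y)\le CF(y),\qquad\Sigma_1\le R_t(y+\overline Y_T)\le CF(y)\e^{q_0\overline Y_T}.
\end{equation}
For a purely discontinuous martingale and $\gamma\in(1,2]$, the Burkholder-Davis-Gundy inequality bounds the $\gamma$-th moment by a constant times the expected sum of the $\gamma$-th powers of the jumps. We apply this to $\Sigma_2$, and, given $(\mathcal P,Y_*)$, to the sum of independent variables $\Sigma_3$. With the compensation formula, we get
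\begin{align}
\EE|\Sigma_2|^\gamma&\le C\,\EE\int_0^t\!\int\Big(\sum_{i\ge2}F(y_u+\log s_i)\Big)^\gamma\nu(\dd\sd)\dd u,\label{eq:S2}\\
\EE|\Sigma_3|^\gamma&\le C\,\EE\int_0^t\!\int\sum_{i\ge2}H^{(\gamma)}_{t-u}(y_u+\log s_i)\,\nu(\dd\sd)\dd u,\label{eq:S3}
\end{align}
where $H^{(\gamma)}_t(y):=\EE[\Nc_t(y)^\gamma]$. Finally, for $y>0$ and $u\le T$ we have $y_u\le y-cuy+\overline Y_T$. Hence, for each $b\in(0,\alpha)$,
\begin{equation}\label{eq:key}
F(y_u+\log s_i)\le CF(y)\,\e^{-cuy}\,\e^{q_0\overline Y_T}\,s_i^b .
\end{equation}

\emph{Step 1: $H^{(\gamma)}_t\le CF^\gamma$ for $t\le T$.} For $\delta>0$, let $F_\delta(y):=F(y)+\delta\e^{q_0y}$ and
\[
\omega(t):=\sup_{s\le t}\sup_{y\in\R}H^{(\gamma)}_s(y)/F_\delta(y)^\gamma .
\]
By Lemma~\ref{lem:J}, $H^{(\gamma)}_s(y)\le C\e^{\gamma q_0y}$. So $\omega(T)<\infty$, and the ratio is at most $C$ for $y\le0$. The function $F_\delta$ also satisfies \eqref{eq:key}, with constants independent of $\delta$. For $y>0$, we use \eqref{eq:R}--\eqref{eq:key} with $b=\beta$, together with \eqref{H2} and $\sum s_i^{\beta\gamma}\le(\sum s_i^\beta)^\gamma$. This gives $\omega(t)\le C+C\int_0^t\omega(u)\dd u$, with $C$ independent of $\delta$. Apply Gr\"onwall's lemma and let $\delta\to0$.

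\emph{Step 2: the centered terms.} From now on $t=T$. For $m\ge1$, let $E_m:=\{(u,\sd):u\le T,\ s_2\le mu^{1/3}\}$. By \eqref{eq:nu}, $\nu(s_2>mu^{1/3})\le Cm^{-2}u^{-2/3}$, which is integrable on $[0,T]$. So almost surely all the atoms of $\mathcal P$ before time $T$ lie in $E_m$, for some $m$.

Define $\Sigma_2'$ and $\Sigma_3'$ by restricting to $E_m$ the sums and the integral in $\Sigma_2$ and $\Sigma_3$. The bounds \eqref{eq:S2} and \eqref{eq:S3} hold for them with the same restriction. Fix $b\in(\beta,\alpha)$. On $E_m$ we have $\sum_{i\ge2}s_i^b\le(mu^{1/3})^{b-\beta}\sum_{i\ge2}s_i^\beta$. By Step~1 and \eqref{eq:key},
\[
\EE|\Sigma_2'|^\gamma+\EE|\Sigma_3'|^\gamma\le C_mF(y)^\gamma\int_0^T\e^{-cuy}u^{\gamma(b-\beta)/3}\dd u\le C_mF(y)^\gamma\,y^{-1-\gamma(b-\beta)/3}.
\]
The last factor is summable along $y\in\eta\mathbb N$, for any $\eta>0$. So $\Sigma_2'+\Sigma_3'=o(F(y))$ a.s.\ along this lattice. By \eqref{eq:key}, H\"older's inequality and \eqref{H2}, the part of $\Sigma_1$ outside $E_m$ is at most
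\[
CF(y)\,\e^{q_0\overline Y_T}\int_0^T\e^{-cuy}\,u^{-\frac23(1-1/\gamma)}\dd u=o(F(y)).
\]
Therefore $\Sigma_2+\Sigma_3=o(F(y))$ a.s.\ along $\eta\mathbb N$.

\emph{Step 3: the compensator.} Let $\delta\in(0,T)$ and $a\in(\alpha,\alpha\e^{\theta\delta})$. Since $H_{T-u}(v)\le C\e^{av}$ for all $v$, the times $u>\delta$ contribute at most $CB(a)\exp(a\e^{-\theta\delta}y)=o(F(y))$ to $R_T(y)$. They contribute at most $\e^{a\overline Y_T}$ times this amount to $\Sigma_1$. So, with deterministic $o(\cdot)$ terms,
\begin{equation}\label{eq:sandwich}
R_T(y+\underline Y_\delta)-o(F(y))\le\Sigma_1\le R_T(y+\overline Y_\delta)+\e^{a\overline Y_T}o(F(y)).
\end{equation}
Take expectations, and use $\EE\Sigma_1=H_T(y)+O(1)$ and \eqref{eq:R}. For every $\eta'>0$,
\[
\PP(\underline Y_\delta\ge-\eta')\frac{R_T(y-\eta')}{H_T(y)}-o(1)\le1\le\frac{R_T(y+\eta')}{H_T(y)}+C\,\EE\big[\e^{q_0\overline Y_\delta};\overline Y_\delta>\eta'\big]+o(1).
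\]
Let $y\to\infty$, then $\delta\to0$, then $\eta'\to0$. By Lemma~\ref{lem:F}, we get $R_T\sim H_T$. Now \eqref{eq:sandwich} shows that the limit points of $\Sigma_1/H_T(y)$ lie between $\e^{\alpha\underline Y_\delta}$ and $\e^{\alpha\overline Y_\delta}$. Letting $\delta\to0$ gives $\Sigma_1\sim H_T(y)$ a.s.

We have proved the claim along $\eta\mathbb N$ for every rational $\eta>0$. Monotonicity in $y$ and Lemma~\ref{lem:F} complete the proof.
\end{proof}

\subsection{From a fixed time to large times}

Fix $T\ge1$ with $\alpha\e^{\theta T}\ge2q_0$. From now on, the integrals $A_t$ and $I_t$ of \eqref{eq:AI} start at $T$ instead of $1$. This changes them by constants. It does not affect the statements, because $\ep$ is arbitrary and $\e^{ct}\le I_t\le\e^{Ct}$ for large $t$ by \eqref{eq:J}.

For $t\ge T$, let $\rho_t$ be the mean measure of the points $\e^{\theta T}Y_i(t-T)$. By (P1),
\begin{equation}\label{eq:conv}
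H_t(y)=\int H_T(y+w)\,\rho_t(\dd w),\qquad\EE[\Nc_t(y)\mid\F_T]=\int\Nc_T(y+w)\,\rho_t(\dd w).
\end{equation}
For $a\in[\alpha/2,2\alpha]$, we have $\int\e^{aw}\rho_t(\dd w)=\e^{g_t(a)}$, where $g_t(a):=\int_T^t\kappa(a\e^{\theta s})\dd s$. By \eqref{eq:J}, $0\le g_t''\le CI_t$ on this interval. To a pair $(t,y)$ we attach
\[
D:=A_t+\alpha y,\qquad K:=g_t'(\alpha)+y=(D+I_t)/\alpha .
\]
For $y=-\e^{\theta t}\log x$, the condition $x\le x_t(\ep)$ reads $D\ge\ep I_t$. Taylor's formula gives
\begin{equation}\label{eq:taylor}
g_t(a)+ay\le D+(a-\alpha)K+C(a-\alpha)^2I_t,\qquad a\in[\alpha/2,2\alpha].
\end{equation}

\begin{lem}\label{lem:abel}
The following hold as $t\to\infty$, uniformly over the $y$ such that $D\ge-I_t/2$.
\begin{itemize}
\item[(i)] $\log H_t(y)=D+o(K)$.
\item[(ii)] Let $\varphi$ be measurable, with $|\varphi(v)|\le C\e^{2\alpha v}$ on $\R$ and $\varphi(v)=o(H_T(v))$ as $v\to\infty$. Then $\int\varphi(y+w)\rho_t(\dd w)=o(H_t(y))$.
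\item[(iii)] $H_t(y+v)/H_t(y)\to\e^{\alpha v}$ for every $v$.
\item[(iv)] $\EE[\Nc_t(y)\mid\F_T]/H_t(y)\to1$, almost surely.
\end{itemize}
\end{lem}

\begin{proof}
In this range $I_t\le2\alpha K$, so $K\to\infty$ uniformly. The upper bound in (i) follows from $H_t(y)\le\e^{G_T(a)+g_t(a)+ay}$ and \eqref{eq:taylor}, with $a>\alpha$ close to $\alpha$.

For the lower bound, let $V$ have law $\e^{\alpha w-A_t}\rho_t(\dd w)$. Then $y+V$ has mean $K$ and variance $g_t''(\alpha)\le CK$. Put $L(v):=\e^{-\alpha v}H_T(v)$. By \eqref{eq:conv} and Chebyshev's inequality, for large $t$,
\begin{equation}\label{eq:lower}
H_t(y)=\e^D\,\EE L(y+V)\ge\tfrac12\e^D\inf_{K/2\le v\le2K}L(v).
\end{equation}
By Lemma~\ref{lem:F}, $\log L(v)=o(v)$. This proves (i).

By \eqref{eq:taylor}, we can fix $a<\alpha$ such that $g_t(a)+ay\le D-cK$. For each $\delta>0$, we have $|\varphi(v)|\le\delta H_T(v)+C_\delta\e^{av}$ on $\R$. The integral in (ii) is thus bounded by $\delta H_t(y)+C_\delta\e^{D-cK}$, and (ii) follows from (i).

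For (iii), apply (ii) to $\varphi=H_T(\cdot+v)-\e^{\alpha v}H_T$. For (iv), apply it to each realization of $\varphi=\Nc_T-H_T$. This is allowed by Proposition~\ref{prop:small} and the bound $\Nc_T(v)\le S_{2\alpha}(T)\e^{2\alpha v}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $D=-\ep I_t$, so that $K\le I_t/\alpha$. By \eqref{eq:Wstar} and \eqref{eq:taylor}, for $a\in(\alpha,2\alpha]$,
\[
\Nc_t(y)\le W_a^*\,\e^{G_T(a)}\exp\big(-\ep I_t+C(a-\alpha)I_t\big).
\]
This tends to $0$ if $a$ is close to $\alpha$. So $N(t,x_t(-\ep))=0$ for large $t$.

Call $(t,y)$ \emph{admissible} if $t\ge T$ and $D\ge\ep I_t$. For such pairs $K\le CD$, so $\log H_t(y)\sim D$ by Lemma~\ref{lem:abel}(i). This is the last claim of the theorem.

It remains to prove \eqref{eq:main}. By \eqref{eq:taylor}, we may fix $a\in(\alpha,2\alpha]$ such that
\begin{equation}\label{eq:Xi}
\Xi:=\e^{G_t(a)+ay}\le C\e^{1.1D}\qquad\text{for all admissible }(t,y).
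\end{equation}
Fix $\eta>0$, and smooth the counting function by setting
\[
U_t(y):=\frac1\eta\int_0^\eta\Nc_t(y+v)\,\dd v=\sum_if(Y_i(t)+y).
\]
Here $f$ is $0$ on $(-\infty,-\eta]$, is $1$ on $[0,\infty)$, and is affine in between. For $b\in\{a/2,a\}$,
\begin{equation}\label{eq:lip}
|f(v)-f(v')|\le C|\e^{bv}-\e^{bv'}|,\qquad v,v'\in[-\infty,\infty).
\end{equation}
The process $t\mapsto U_t(y)$ is right-continuous, so the suprema over time below can be taken over countable sets.

\emph{Step 1: one time.} Given $\F_T$, the variable $U_t(y)$ is a sum of independent terms, one for each fragment at time $T$. By \eqref{eq:lip}, the $i$-th term is at most $C\e^{a(Y_i(T)+y)/2}$ times a copy of $S_q(t-T)$, where $q=a\e^{\theta T}/2\ge q_0$. By Lemma~\ref{lem:J},
\begin{equation}\label{eq:var}
\EE\big(U_t(y)-\EE[U_t(y)\mid\F_T]\big)^2\le C\e^{G_T(a)+ay}\,\e^{g_t(a)}=C\,\Xi .
\end{equation}

\emph{Step 2: a short interval.} Let $t\ge T$, $0<\Delta\le\e^{-2\theta t}$ and $v_i:=Y_i(t)+y$. By (P1), $\sup_{h\le\Delta}|U_{t+h}(y)-U_t(y)|\le O:=\sum_iO_i$, where
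\[
O_i:=\sup_{h\le\Delta}\Big|\sum_kf\big(v_i+\e^{\theta t}Y^i_k(h)\big)-f(v_i)\Big| .
\]
Let $b\in\{a/2,a\}$ and $q:=b\e^{\theta t}$, so that $q\ge q_0$ and $q^2\Delta\le16$. Separate the selected fragment from the others and use \eqref{eq:lip}. Then $O_i$ is at most $C\e^{bv_i}$ times a copy of
\[
Z:=\sup_{h\le\Delta}\big(|\e^{qY_*(h)}-1|+|S_q(h)-1|\big).
\]
On $[0,\Delta]$, the deterministic factors in the two martingales of (P2) are $1+O(q^2\Delta)$. By (P2) and \eqref{eq:pairs}, so are the second moments of these martingales. Doob's inequality gives $\EE Z^2\le Cq^2\Delta$.

We take $b=a$ for the first moment of $O_i$ and $b=a/2$ for the second:
\[
\EE[O_i\mid\F_t]\le C\e^{\theta t}\sqrt\Delta\,\e^{av_i},\qquad\EE[O_i^2\mid\F_t]\le C\e^{av_i}.
\]
The $O_i$ are independent given $\F_t$. Therefore
\begin{equation}\label{eq:osc}
\EE O\le C\e^{\theta t}\sqrt\Delta\,\Xi,\qquad\EE[O\mid\F_t]\le CW_a^*\e^{\theta t}\sqrt\Delta\,\Xi,\qquad\EE\big(O-\EE[O\mid\F_t]\big)^2\le C\,\Xi .
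\end{equation}

\emph{Step 3: all times.} For a large integer $j$ and $y\in\eta\mathbb Z$, let $\mathcal T_{j,y}$ be the compact set of times $t$ such that $(t,y)$ is admissible and $j\le D\le j+1$. On this set $I_t\le(j+1)/\ep$, and hence $\e^{\theta t}\le j^C$. Since $|A_t|\le C\e^{2\theta t}$, the set is empty unless $|y|\le j^C$.

Put $\Delta:=\e^{-j/2}$. Cover each $\mathcal T_{j,y}$, from left to right, by intervals $[t,t+\Delta]$ with $t\in\mathcal T_{j,y}$. For a given $j$, at most $j^C\e^{j/2}$ pairs $(t,y)$ are needed. By \eqref{eq:Xi}, \eqref{eq:var}, \eqref{eq:osc} and Chebyshev's inequality, each of these pairs satisfies
\[
\big|U_t(y)-\EE[U_t(y)\mid\F_T]\big|+\big|O-\EE[O\mid\F_t]\big|\le\e^{0.85j}
\]
outside an event of probability $C\e^{-0.6j}$. By the Borel-Cantelli lemma, almost surely this holds for all these pairs once $j$ is large. Moreover $\e^{\theta t}\sqrt\Delta\,\Xi\le j^C\e^{0.85j}$. So for large $j$, and all $t'\in[t,t+\Delta]$,
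\[
\big|U_{t'}(y)-\EE[U_t(y)\mid\F_T]\big|+\big|\EE U_{t'}(y)-\EE U_t(y)\big|\le\e^{0.9j}.
\]
By Lemma~\ref{lem:abel}, $\EE U_t(y)\ge H_t(y)=\e^{j+o(j)}$ and $\EE[U_t(y)\mid\F_T]\sim\EE U_t(y)$, uniformly as $t\to\infty$. Note also that $j\ge\ep I_t-1\to\infty$. Hence, almost surely, $U_{t'}(y)/\EE U_{t'}(y)\to1$ as $t'\to\infty$, uniformly over admissible $(t',y)$ with $y\in\eta\mathbb Z$.

\emph{Step 4: all levels.} Suppose that $D\ge2\ep I_t$, and choose $y'\in\eta\mathbb Z$ with $y'\le y<y'+\eta$. For large $t$ the pairs $(t,y'\pm\eta)$ are admissible, and
\[
U_t(y'-\eta)\le\Nc_t(y)\le U_t(y'+\eta).
\]
The means of the outer terms lie between $H_t(y-2\eta)$ and $H_t(y+2\eta)$. By Step~3 and Lemma~\ref{lem:abel}(iii), uniformly in such $y$,
\[
\e^{-2\alpha\eta}-o(1)\le\Nc_t(y)/H_t(y)\le\e^{2\alpha\eta}+o(1).
\]
Since $\eta$ and $\ep$ are arbitrary, \eqref{eq:main} follows.
\end{proof}

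\begin{proof}[Proof of Corollary~\ref{cor:pareto}]
If $d<\infty$, then $J(q)=o(q)$, so $x_t(\ep)\to\e^{d/\theta}$ for every real $\ep$. This gives the last claim. Suppose that $d=\infty$. The function $\Phi'$ is concave, so $\Phi(q)-\Phi(1)\ge\frac12(q-1)(\Phi'(q)+\Phi'(1))$. Hence $J(q)\le(1+o(1))\kappa(q)$, and $x_t(1/2)\to\infty$.

In both cases, for each $z\ge1$ and large $t$, we have $xz^{\e^{-\theta t}}\le x_t(1/2)$. Theorem~\ref{thm:main} and Lemma~\ref{lem:abel}(iii) then give $N(t,xz^{\e^{-\theta t}})/n(t,x)\to z^{-\alpha}$ a.s. This proves the almost sure statements. By Scheff\'e's lemma $N(t,x)/n(t,x)\to1$ in $L^1$, and the $L^1$ statements follow by domination.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:front}]
Let $y:=-\e^{\theta t}\log x(t)$. At the level $D=-I_t/2$, the mean tends to $0$ by Lemma~\ref{lem:abel}(i). So, by monotonicity, $D\ge-I_t/2$ for large $t$. Arbitrarily large times with $D>I_t/2$ can occur only if $\lambda=\infty$, and Theorem~\ref{thm:main} covers them. We may thus assume that $|D|\le I_t/2$. Then $K$ is comparable to $I_t$, and $K\le\e^{Ct}$.

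Take $a:=\alpha+1/K$. The upper bound on $\bar\nu$ gives $B(q)\le Cq/(q-\alpha)$, whence $G_T(a)\le C\log K$. By \eqref{eq:taylor}, $\Xi=\e^{G_t(a)+ay}\le K^C\e^D$. The lower bound on $\bar\nu$ gives $H_T(v)\ge cM_T([0,v))\ge c\e^{\alpha v}/v$ for large $v$. By \eqref{eq:lower}, $H_t(y)\ge c\e^D/K$. Altogether, $\Xi\le\e^{Ct}H_t(y)$.

Write $\Nc_t(y)=\sum_i\xi_i$, where $\xi_i$ counts the descendants of the $i$-th fragment at time $T$. The $\xi_i$ are independent given $\F_T$; let $p_i$ be their conditional means. We bound each indicator $\ind{Y_k(t)>-y}$ by $\e^{a(Y_k(t)+y)/2}$. By convexity and \eqref{eq:J}, $2g_t(a/2)\le g_t(a)-I_t/8$. Together with \eqref{eq:pairs}, this gives
\[
\EE\sum_i\xi_i(\xi_i-1)\le C\exp(-\e^{c(t-T)})\,\Xi,\qquad\EE\sum_ip_i^2\le\e^{-I_t/8}\,\Xi .
\]
Both quantities are $o(H_t(y))$. Also $\sum_ip_i\sim H_t(y)$ a.s., by Lemma~\ref{lem:abel}(iv).

If $\lambda=\infty$, the expected conditional variance of $\Nc_t(y)$ is at most $(1+o(1))H_t(y)$, and Chebyshev's inequality concludes. If $\lambda<\infty$, then with probability tending to $1$ all the $\xi_i$ are $0$ or $1$. Moreover $\sum_i\PP(\xi_i\ge1\mid\F_T)\to\lambda$ and $\sum_i\PP(\xi_i\ge1\mid\F_T)^2\to0$ in probability. The Poisson approximation for independent indicators, applied given $\F_T$, completes the proof.
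\end{proof}

\section{Two counterexamples}\label{sec:counter}

We first show that, even for binary splitting, there may be no law of large numbers under any deterministic normalization. Thus \eqref{H1} cannot be replaced by a condition on the domain of $\kappa$, nor extended to $\alpha=0$.

\begin{prop}\label{prop:counter1}
Let $\alpha\in[0,2)$. There is a binary process with $\kappa(0)=\infty$ and $\inf\{q:\kappa(q)<\infty\}=\alpha$ that has the following property. For no deterministic $b(t)>0$ does $N(t,1)/b(t)$ converge in probability to a finite limit that is not a.s.\ zero. If $\alpha=0$, then $\bar\nu$ is slowly varying.
\end{prop}

\begin{proof}
Take $\sigma=1$, $\mathfrak c=0$ and $\nu:=\sum_j\ep_j^{-\alpha}\delta_{(1-\ep_j,\ep_j,0,\ldots)}$, where $\ep_1=1/2$ and $\ep_{j+1}\le\ep_j/2$. The claims about $\kappa$ and $\bar\nu$ hold for any such sequence.

Let $\Xs^{(k)}$ be the truncated system that discards the small fragment at all dislocations of type $j>k$. Its population size is a Yule process with rate $\Lambda_k:=\sum_{j\le k}\ep_j^{-\alpha}$, and the martingale limit $W_k$ is a standard exponential variable. For $j\le k$, every birth in $\Xs^{(j)}$ is a birth in $\Xs^{(k)}$. Hence
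\begin{equation}\label{eq:cov}
\operatorname{Cov}(W_j,W_k)=\int_0^\infty\e^{-(\Lambda_j+\Lambda_k)t}\Lambda_j\e^{\Lambda_jt}\,\dd t=\Lambda_j/\Lambda_k .
\end{equation}
Obtain $\Xs^{[k]}$ from $\Xs^{(k)}$ by removing the compensated jumps of types $j>k$ from the motions. This is an OU type growth-fragmentation with finite birth-intensity, whose law depends only on $\ep_1,\ldots,\ep_k$. Its measure $\Pi_0$ has a positive density, since $\sigma=1$. By Remark~\ref{rem:Lp}, we can choose $t_k\ge k$ such that $N^{[k]}(t_k,1)/\EE N^{[k]}(t_k,1)$ is within $1/k$ of $W_k$ in $L^1$.

Now let $\ep_{k+1}\to0$, so that $\delta_k:=\sum_{j>k}\ep_j^{2-\alpha}\to0$. The removed jumps have Laplace exponent $O(\delta_k)$ on compact sets, so they shift each log-size by an amount tending to $0$ in probability. The log-sizes of $\Xs^{[k]}(t_k)$ have no atom at $0$. Hence $N^{(k)}(t_k,1)-N^{[k]}(t_k,1)\to0$ in $L^1$, by domination by the Yule process. Next, $\EE[N(t_k,1)-N^{(k)}(t_k,1)]$ is at most the difference between the values of $\EE S_2(t_k)$ for $\Xs$ and $\Xs^{(k)}$. This tends to $0$, as the two cumulants differ by at most $\delta_k$ on $[2,\infty)$.

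These limits are uniform in the choice of $\ep_{k+2},\ep_{k+3},\ldots$ So we can choose the sequence inductively such that $N(t_k,1)/n(t_k,1)-W_k\to0$ in $L^1$. If a normalization $b$ existed, then $n(t_k,1)/b(t_k)$ would stay in a compact subset of $(0,\infty)$. A subsequence of $(W_k)$ would then converge in probability, and hence in $L^2$. This contradicts \eqref{eq:cov}, since $\Lambda_k\to\infty$.
\end{proof}

\begin{prop}\label{prop:counter2}
There is a process satisfying \eqref{H1}, with $d=\infty$, such that $N(t,1)/n(t,1)\to0$ in probability.
\end{prop}

\begin{proof}
Take $\sigma=1$ and $\nu=\delta_{\sd}$ with $s_i=i^{-2}/2$. Then \eqref{H1} holds with $\alpha=1/2$. Lemmas~\ref{lem:J}, \ref{lem:F} and~\ref{lem:abel}(i) use \eqref{H2} only through $J(q)\ge q^c$, which holds here because $\sigma>0$. So $\log n(t,1)\sim A_t\sim\alpha^2\e^{2\theta t}/4\theta$.

Let $E$ be the event that no dislocation occurs before time $\delta$, and take $a\in(\alpha\e^{-\theta\delta},\alpha)$. By (P1) and (P2),
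\[
\EE[N(t,1);E]\le C\exp\int_\delta^t\kappa(a\e^{\theta s})\dd s=\exp\big((1+o(1))\,a^2\e^{2\theta t}/4\theta\big)=o(n(t,1)).
\]
Since $\PP(E)=\e^{-\delta}$ is arbitrarily close to $1$, the claim follows.
\end{proof}

\section{An application to random recursive trees}\label{sec:RRT}

In the infinite recursive tree, each vertex $i\ge2$ is attached to a uniform vertex of $\{1,\ldots,i-1\}$, independently. Remove each edge after an independent standard exponential time. Baur and Bertoin \cite{BaurBertoin} showed that every cluster $\mathcal C$ at time $t$ has a \emph{weight} $\lim_n n^{-\e^{-t}}\#(\mathcal C\cap[1,n])$.

By \cite[Section~5]{Shi}, the ranked weights form a binary OU type growth-fragmentation; we take its c\`adl\`ag version. It has $\theta=1$ and $\nu(\dd s_1)=(s_1^{-2}+(1-s_1)^{-2})\dd s_1$ on $[1/2,1)$. Its cumulant is $\kappa(q)=q\psi(q+1)+(q-1)^{-1}$, where $\psi$ is the digamma function, and
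\begin{equation}\label{eq:mellin}
\EE\sum_iX_i(t)^q=\frac{(q-1)\,\Gamma(q)}{(\e^{-t}q-1)\,\Gamma(\e^{-t}q)},\qquad q>\e^t .
\end{equation}

\begin{cor}
For the cluster weights of the recursive tree and every $\ep\in(0,1)$, almost surely
\[
\lim_{t\to\infty}\ \sup_{0<x\le(1-\ep)\e^{t-1}}\Big|\frac{x^{\e^t}N(t,x)}{\Gamma(\e^t+1)}-1\Big|=0
\qquad\text{and}\qquad\lim_{t\to\infty}\e^{-t}X_1(t)=\e^{-1}.
\]
Moreover, $\e X_1(t)-\e^t-\frac t2-\frac12\log(2\pi)$ converges in law to a standard Gumbel variable.
\end{cor}

\begin{proof}
Here $\bar\nu(\ep)\sim1/\ep$, so Theorem~\ref{thm:main} and Proposition~\ref{prop:front} apply with $\alpha=1$. Put $Q:=\e^T$. By \eqref{eq:mellin} at time $t-T$,
\[
\e^{A_t}=\frac{(\e^t-1)\Gamma(\e^t)}{C_T},\qquad\text{where }C_T:=(Q-1)\Gamma(Q).
\]
Also $J(q)\sim q$, so $I_t\sim\e^t$. By Stirling's formula, $x_t(\ep)\sim\e^{t-1-\ep}$ for every real $\ep$.

Next, \eqref{eq:mellin} can be written as
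\[
\EE S_a(T)=\Big(1+\frac{1-1/Q}{a-1}\Big)\frac{\Gamma(aQ+1)}{\Gamma(a+1)},\qquad a>1 .
\]
The first factor is the Laplace transform of $\delta_0+(1-1/Q)\e^v\dd v$ on $[0,\infty)$. The second is $\EE[\zeta^{aQ}]$, where $\zeta$ is a Mittag-Leffler variable with parameter $1/Q$. By dominated convergence,
\[
H_T(v)\sim(1-1/Q)\,\EE[\zeta^Q]\,\e^v=C_T\e^v .
\]
Apply Lemma~\ref{lem:abel}(ii) to $\varphi(v)=H_T(v)-C_T\e^v\ind{v>0}$. With $V$ as in the proof of that lemma, we get $H_t(y)\sim C_T\e^D\,\PP(y+V>0)\sim C_T\e^D$. In other words,
\[
n(t,x)\sim\Gamma(\e^t+1)\,x^{-\e^t}\qquad\text{uniformly in }0<x\le x_t(-1/2).
\]
The almost sure statements now follow from Theorem~\ref{thm:main}. By Proposition~\ref{prop:front},
\[
\PP\big(\e^t\log X_1(t)-\log\Gamma(\e^t+1)\le z\big)\longrightarrow\exp(-\e^{-z}),\qquad z\in\R .
\]
Stirling's formula turns this into the last claim.
\end{proof}

\end{document}
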